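\documentclass[12pt,oneside,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\idd}{i\partial\overline{\partial}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\lih}{L\otimes\mathscr{I}(h)}
\newcommand{\ho}{\widehat{\omega}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[A short proof of the positivity of higher direct images]
{A short proof of the positivity of higher direct images for pseudo-effective line bundles}
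\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Watanabe's theorem on higher direct images of adjoint bundles twisted by the multiplier ideal sheaf of a semi-positively curved metric with analytic singularities. The Hodge metric is smooth and Nakano semi-positive on a Zariski open set, all of its extensions are Nakano semi-positive and have the minimal extension property, and exactly one of them is Griffiths semi-positive. The curvature inequality comes from one application of H\"ormander's estimate on the total space. We use no curvature formula, no harmonic theory on the fibers, and no regularization of the metric.
\end{abstract}

\maketitle

\section{Introduction}

The positivity of direct images of adjoint bundles was first found in Hodge theory, in the curvature computations of Griffiths \cite{Gri70}. It became a basic tool of algebraic geometry through the work of Fujita \cite{Fuj78}, Kawamata \cite{Kaw81} and Koll\'ar \cite{Kol86}.

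On the analytic side, Berndtsson \cite{Ber09} proved that $f_*(K_{X/Y}\otimes L)$ is Nakano semi-positive when $f$ is a smooth K\"ahler family and $L$ has a smooth semi-positive metric. Mourougane and Takayama \cite{MT08} reached the same conclusion for higher direct images, with a Hodge metric built from Takegoshi's harmonic theory \cite{Tak95}. Takayama \cite{Tak24} later studied this metric across singular fibers.

When the metric $h$ on $L$ is singular, the natural sheaves are $R^qf_*(K_{X/Y}\otimes\lih)$, where $\mathscr I(h)$ is the multiplier ideal sheaf. For $q=0$, Griffiths semi-positivity is proved in \cite{PT18,HPS18}. Nakano semi-positivity, formulated through the optimal $L^2$ estimates of \cite{DNWZ23}, is proved in \cite{IMW24}. For arbitrary $q$, Watanabe \cite{Wat26} recently obtained the following theorem. Our purpose is to give a short proof of it.

\begin{mainthm}
Let $f:X\to Y$ be a proper surjective K\"ahler morphism of connected complex manifolds. Let $L$ be a holomorphic line bundle on $X$, and let $h$ be a singular Hermitian metric on $L$ with $i\Theta_{L,h}\ge0$ and with analytic singularities modulo smooth functions. Fix $q\ge0$, put
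\[
\cE:=R^qf_*(K_{X/Y}\otimes\lih),
\]
and let $Y_\cE$ be the locus where $\cE$ is locally free. Then $\cE$ is torsion-free, and there is a dense Zariski open set $Y^\circ\subset Y_\cE$ for which the following hold.
\begin{itemize}
\item[(1)] The Hodge metric $g$ is a smooth Nakano semi-positive metric on $\cE|_{Y^\circ}$.
\item[(2)] Complete $g$ to a singular Hermitian metric $\breve g$ on $\cE$ by any measurable choice of Hermitian forms over $Y_\cE\setminus Y^\circ$. Then $\breve g$ is Nakano semi-positive and has the minimal extension property.
\item[(3)] Exactly one Griffiths semi-positive singular Hermitian metric on $\cE$ agrees with $g$ over $Y^\circ$.
\end{itemize}
\end{mainthm}

In \cite{Wat26} the map $f$ is also assumed to be smooth with connected fibers. We do not need this. Our $g$ is the metric considered there; see Remark~\ref{rem:same}.

Two approaches to statements of this kind are known. Watanabe proves a curvature formula on a log resolution and applies it to representatives that are primitive and strongly normal. These representatives can be singular, and controlling them requires estimates of vanishing orders, weighted Beurling--Ahlfors and Hardy inequalities, and resolvent regularization. Qing, Zhou and Zhu \cite{QZZ26} construct a singular metric with the three positivity properties in (2) and (3) for an arbitrary semi-positively curved $h$, when $X$ is K\"ahler. They first prove an optimal $L^2$ extension theorem for cohomology classes. For Nakano semi-positivity they solve a $\dbar$-equation on $X$ and descend the solution to $Y$. The descent uses dual forms and a fiberwise minimality theorem, which rests on a generalized Siu lemma and on strong openness. Both approaches build on the harmonic theory of Qing and Zhou \cite{QZ26}.

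The proof below uses none of these tools. A local section of $\cE$ is represented by a form $\omega^q\wedge G/q!$, where $G$ is holomorphic and is killed by wedge product with every $(1,0)$-form from the base. Because of the last property, this representative stays orthogonal to $\dbar$-exact forms after multiplication by any test function on $Y$. Smooth sections $v$ of $\cE$ therefore lift isometrically to forms $U(v)$ on $X$ that are orthogonal to exact forms. We solve $\dbar W=\dbar U(v)$ with H\"ormander's estimate and pair $W$ with the single test form $U(\dbar^*\dbar v)$. This gives (1), and $W$ is never restricted to a fiber. The representatives themselves come from one harmonic projection for one complete metric, with no passage to a limit.

Several ideas are borrowed. Solving on the total space is the method of \cite{DNWZ23,IMW24} for $q=0$ and of \cite{QZZ26} for $q>0$. Reading off the curvature from Gaussian weights is due to \cite{DNWZ23}. Theorem~\ref{thm:harm} is a special case of \cite{QZ26}, and our direct proof of it uses the framework of \cite{Tak95,Fuj12,Mat22}. The smoothness of $g$ is obtained as in \cite{CGP22,Wat26}, and the passage from (1) to (2) and (3) follows the pattern of \cite{HPS18,SY23,Tak24,Wat26}. Our method does not give the curvature formula of \cite{Wat26}, and it does not cover the transcendental singularities allowed in \cite{QZZ26}.

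\section{Preliminaries}

\subsection{Set-up}

We keep the notation of the Main Theorem, and put $m=\dim Y\ge1$, $N=n+m=\dim X$ and $X_V=f^{-1}(V)$. We may assume $q\le N$. Pullbacks by $f$ are usually not indicated. Since $f$ is a submersion on a dense open set, the preimage of a nowhere dense analytic set is nowhere dense.

That $f$ is K\"ahler means that we are given a smooth closed real $(1,1)$-form $\omega_f$ on $X$ such that, locally over $Y$ and for large constants $c$, the form
\[
\omega:=\omega_f+c\beta,\qquad \beta:=i\sum_{j=1}^m dt_j\wedge d\bar t_j,
\]
is K\"ahler. Here $t=(t_1,\dots,t_m)$ are coordinates on $Y$. A \emph{small ball} is a ball $B=\{|t|<1\}\Subset Y$, where $t$ is defined on a neighborhood of $\overline B$ over which such an $\omega$ has been fixed.

By hypothesis, the local weights of $h$ have the form $b\log\sum_\nu|\zeta_\nu|^2+\psi$, with $b>0$, $\zeta_\nu$ holomorphic and $\psi$ smooth. Thus $h$ is smooth outside its polar set $Z$, which is analytic and nowhere dense, and $h$ is locally bounded below by a smooth metric. We write $\cF:=K_X\otimes\lih$. This sheaf is coherent, and $R^qf_*\cF=\cE\otimes K_Y$.

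\subsection{Notation}

Put $c_p=i^{p^2}$, $dt=dt_1\wedge\dots\wedge dt_m$ and $dV_t=c_m\,dt\wedge d\bar t$. Let $\eta$ be a Hermitian metric on an open subset of $X$. Each $L$-valued $(N,p)$-form $U$ can be written uniquely as $U=\eta^p\wedge G/p!$ with $G$ of type $(N-p,0)$. Up to a constant of modulus one, $G$ is the Hodge star of $U$. For every $L$-valued $(N,p)$-form $F$, a computation in an orthonormal frame gives
\begin{gather}
|U|_\eta=|G|_\eta,\qquad \langle F,U\rangle_\eta\,dV_\eta=c_{N-p}\,F\wedge h\overline G,\label{eq:star}\\
\langle[\beta,\Lambda_\eta]U,U\rangle_\eta=\sum_j|(d\bar t_j\wedge\cdot)^*U|_\eta^2=\sum_j|dt_j\wedge G|_\eta^2.\label{eq:beta}
\end{gather}
All norms here include $h$. When $\eta$ increases, the density $|\cdot|^2_\eta\,dV_\eta$ decreases on $(N,p)$-forms and increases on $(p,0)$-forms.

\subsection{Results used in the proof}

Besides resolution of singularities and the standard theory of coherent sheaves, we use the following four results.

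\begin{lemma}[{\cite[Lemme 6.9]{Dem82}}]\label{lem:ext}
If two forms $W$ and $F$ have $L^2_{\rm loc}$ coefficients and $\dbar W=F$ outside a nowhere dense analytic set, then $\dbar W=F$ everywhere.
\end{lemma}

\begin{theorem}[{\cite{Dem82}, \cite[Chapters VII and VIII]{Dem}}]\label{thm:L2}
Let $(M,\eta)$ be a K\"ahler manifold of dimension $d$. Let $E$ be a holomorphic vector bundle on $M$ with a smooth Nakano semi-positive metric, and put $A=[i\Theta_E,\Lambda_\eta]$.
\begin{itemize}
\item[(1)] Suppose that $M$ carries some complete K\"ahler metric, or that $M$ is the complement of a nowhere dense analytic set in a Stein manifold. Let $p\ge1$, and let $F\in L^2_{d,p}(M,E)$ be $\dbar$-closed with $I:=\int_M\langle A^{-1}F,F\rangle\,dV_\eta<\infty$. Then $F=\dbar W$ with $\|W\|^2\le I$.
\item[(2)] Suppose that $\eta$ is complete. If $U=\eta^p\wedge G/p!\in L^2_{d,p}(M,E)$ is $\dbar$-closed and orthogonal to $\operatorname{Im}\dbar$, then $G$ is holomorphic and $\langle AU,U\rangle=0$.
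\end{itemize}
\end{theorem}

Here $\langle A^{-1}F,F\rangle$ is the least $\lambda\in[0,\infty]$ such that $|\langle F,w\rangle|^2\le\lambda\langle Aw,w\rangle$ for all $w$. Part (1) is the H\"ormander--Demailly estimate. Its second case reduces to the first: remove a hypersurface containing the analytic set, which leaves a Stein manifold, and then apply Lemma~\ref{lem:ext}. Part (2) is the Bochner--Kodaira--Nakano identity on a complete manifold.

\begin{theorem}[{\cite[Lemma II.1]{Pri71}}]\label{thm:Prill}
Let $B\subset Y$ be a Stein open set. Then $H^q(X_B,\cF)=H^0(B,R^qf_*\cF)$, and this space is Hausdorff for the topology induced by compact convergence of \v Cech cochains.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.2]{GZ15}, in the form of \cite[Theorem 2.13]{SY23}}]\label{thm:OT}
Let $\mathbb B\subset\C^m$ be the unit ball and $\Sigma\subset\mathbb B$ an analytic set with $0\notin\Sigma$. Let $E$ be a holomorphic vector bundle on $\mathbb B\setminus\Sigma$ with a smooth Nakano semi-positive metric. Then each $v\in E_0$ is the value at $0$ of a section $s\in H^0(\mathbb B\setminus\Sigma,E)$ with $\int_{\mathbb B\setminus\Sigma}|s|^2\,dV\le\operatorname{Vol}(\mathbb B)\,|v|^2$.
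\end{theorem}

\section{Harmonic theory for metrics with analytic singularities}

\subsection{A complete metric and its $L^2$ complex}

Fix a small ball $B$ and put $M=X_B\setminus Z$. The two lemmas of this subsection are standard; compare \cite[\S3]{Fuj12} and \cite[\S2]{Mat22}.

\begin{lemma}\label{lem:complete}
There is a smooth function $\Psi$ on $M$, bounded near each point of $X_B$, such that $\ho:=\omega+\idd\Psi$ is a complete K\"ahler metric on $M$, $\ho\ge\omega/2$, and $|\partial\Psi|_{\ho}$ is bounded.
\end{lemma}

\begin{proof}
Write $h=h_0e^{-\phi}$ with $h_0$ smooth on $X$. Since $X_B\Subset X$, we may scale $h_0$ and choose $C>0$ so that $\phi\le-e$ and $\idd\phi\ge-C\omega$ on $X_B$. Then $\ell:=\log(-\phi)\ge1$ satisfies $\idd\ell\le C\omega-i\partial\ell\wedge\dbar\ell$ on $M$, and hence
\[
\idd(1/\ell)\ge-\ell^{-2}\idd\ell\ge-C\omega+i\partial\log\ell\wedge\dbar\log\ell .
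\]
The function $\rho:=-\log(1-|t|^2)$ satisfies $\idd\rho\ge i\partial\rho\wedge\dbar\rho$. For $\Psi:=1/(2C\ell)+\rho$ we obtain
\[
\ho\ge\frac12\,\omega+\frac1{2C}\,i\partial\log\ell\wedge\dbar\log\ell+i\partial\rho\wedge\dbar\rho .
\]
Thus $\log\ell$ and $\rho$ have bounded gradients for $\ho$. Their sum is an exhaustion function of $M$, so $\ho$ is complete. Finally, $\partial\Psi=-(2C\ell)^{-1}\partial\log\ell+\partial\rho$ is bounded.
\end{proof}

Let $\eta$ be $\omega$ or $\ho$. For $O\subset X_B$ open, let $\cL^p_\eta(O)$ be the Fr\'echet space of $L$-valued $(N,p)$-forms $w$ on $O\setminus Z$ such that $w$ and $\dbar w$ are square integrable, for $\eta$ and $h$, on $K\setminus Z$ for every compact $K\subset O$. Put $\cL^{-1}_\eta=0$. We have $\cL^p_\omega\subset\cL^p_{\ho}$. By Lemma~\ref{lem:ext}, $\cL^\bullet:=\cL^\bullet_\omega$ is the usual $L^2$ Dolbeault complex. It does not depend on $\omega$ and is defined on all of $X$.

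\begin{lemma}\label{lem:Dolb}
The complex $\cL^\bullet_\eta$ is a fine resolution of $\cF$ on $X_B$. Hence
\[
H^q(\cL_\eta^\bullet(X_B))=H^0(B,\cE\otimes K_Y),
\]
compatibly with the inclusion $\cL^\bullet\subset\cL^\bullet_{\ho}$. Moreover, $\dbar\cL_\eta^{q-1}(X_B)$ is closed in $\cL^q_\eta(X_B)$.
\end{lemma}

\begin{proof}
The sheaves are fine because $\eta\ge\omega/2$, and the kernel of $\dbar$ in degree $0$ is $\cF$ by Lemma~\ref{lem:ext}. On a sufficiently small coordinate ball $O\Subset X_B$, we can write $\eta=\idd\tau$ outside $Z$ with $\tau$ bounded. The metric $he^{-\tau}$ is comparable to $h$ and has curvature at least $\eta$. So Theorem~\ref{thm:L2}(1), applied on $O\setminus Z$, gives exactness in positive degrees. The formula for the cohomology now follows from Theorem~\ref{thm:Prill}.

Let $\mathfrak U$ be a countable Stein covering of $X_B$. The natural maps
\[
\check C^\bullet(\mathfrak U,\cF)\longrightarrow\operatorname{Tot}\check C^\bullet(\mathfrak U,\cL^\bullet_\eta)\longleftarrow\cL^\bullet_\eta(X_B)
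\]
are quasi-isomorphisms of complexes of Fr\'echet spaces. They are continuous, since on $\cF(O)$ compact convergence and local $L^2(h)$ convergence are comparable Fr\'echet topologies and hence coincide. By the open mapping theorem they induce homeomorphisms on cohomology \cite[Chapter IX, (1.10)]{Dem}. The cohomology on the left is Hausdorff by Theorem~\ref{thm:Prill}, which proves the last assertion.
\end{proof}

\subsection{Harmonic representatives}

\begin{definition}\label{def:H}
For $V\subset Y$ open, let $\cH(V)$ be the space of forms $G\in H^0(X_V,\Omega_X^{N-q}\otimes\lih)$ such that
\begin{itemize}
\item[(a)] $dt_j\wedge G=0$ for all $j$, in any local coordinates $t$ on $V$;
\item[(b)] $\int_{X_V}\dbar w\wedge h\overline G=0$ for every $w\in\cL^{q-1}(X_V)$ with compact support.
\end{itemize}
\end{definition}

By (a), we have $\omega_f^q\wedge G=\omega^q\wedge G$, and $\dbar\chi\wedge\overline G=0$ for every smooth function $\chi$ on $V$. The latter identity and (b) show that $\cH(V)$ is an $\mathcal O(V)$-module. Both conditions are local, by a partition of unity, so $\cH$ is a sheaf. Since $f$ is proper, we may apply (b) to $\chi w$ whenever $\chi$ has compact support. This gives the orthogonality relation
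\begin{equation}\label{eq:orth}
\int_{X_V}\chi\,\dbar w\wedge h\overline G=0\qquad\text{for all }\chi\in C_c^\infty(V),\ w\in\cL^{q-1}(X_V),\ G\in\cH(V).
\end{equation}

\begin{theorem}[{cf.\ \cite{Tak95,QZ26}}]\label{thm:harm}
The map $G\mapsto[\omega_f^q\wedge G/q!]$ is an isomorphism of $\mathcal O_Y$-modules $\cH\to\cE\otimes K_Y$. In particular, $\cE$ is torsion-free.
\end{theorem}

\begin{proof}
Suppose that $\omega^q\wedge G/q!=\dbar w$ over a small ball $B$. Then \eqref{eq:star} and \eqref{eq:orth} give $\int\chi|G|_\omega^2\,dV_\omega=0$ for all $\chi\in C_c^\infty(B)$, so $G=0$. This proves injectivity.

For surjectivity, represent a germ of $\cE\otimes K_Y$ by a closed section $F$ of $\cL^q$ defined over a neighborhood of the closure of a small ball $B$. Then $F$ lies in the Hilbert space $L^2_{N,q}(M,L)$ defined by $\ho$ and $he^{-|t|^2}$. Let $U=\ho^q\wedge G/q!$ be its orthogonal projection onto $\operatorname{Ker}\dbar\cap(\operatorname{Im}\dbar)^\perp$. The difference $F-U$ lies in the closure of $\operatorname{Im}\dbar$, so $F-U\in\dbar\cL_{\ho}^{q-1}(X_B)$ by Lemma~\ref{lem:Dolb}.

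The curvature of $he^{-|t|^2}$ is at least $\beta$. By Theorem~\ref{thm:L2}(2) and \eqref{eq:beta}, $G$ is holomorphic on $M$ and satisfies (a). It is square integrable for $\ho$ by \eqref{eq:star}, and hence also for $\omega$. So it extends to a section of $\Omega_X^{N-q}\otimes\lih$ on $X_B$. Let $w\in\cL^{q-1}(X_B)$ have compact support. Then $U$ is orthogonal to $\dbar(e^{|t|^2}w)$, and \eqref{eq:star} together with (a) gives
\[
0=\int_M\dbar\bigl(e^{|t|^2}w\bigr)\wedge h\overline G\,e^{-|t|^2}=\int_M\dbar w\wedge h\overline G .
\]
Thus $G\in\cH(B)$. Finally,
\[
(\omega^q-\ho^q)\wedge G=\dbar\Bigl(i\partial\Psi\wedge\sum_{\nu=0}^{q-1}\ho^{\nu}\wedge\omega^{q-1-\nu}\wedge G\Bigr).
\]
Since $|\partial\Psi|_{\ho}$ and $|\omega|_{\ho}$ are bounded, the form in parentheses belongs to $\cL^{q-1}_{\ho}(X_B)$. Hence $F$, $U$ and $\omega^q\wedge G/q!$ have the same class, which proves surjectivity.

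The last assertion holds because $\cH$ is a subsheaf of the torsion-free sheaf $f_*(\Omega_X^{N-q}\otimes L)$.
\end{proof}

If $q>n$, then (a) forces $G=0$ where $f$ is a submersion, and so $\cE=0$. From now on we assume $q\le n$.

\section{The Hodge metric}

\subsection{The Zariski open set}

Fix a log resolution $\pi:\widetilde X\to X$ of the singularities of $h$ that is biholomorphic over $X\setminus Z$. Then $D=\pi^{-1}(Z)$ is a simple normal crossing divisor. Put $\widetilde f=f\circ\pi$ and $\cV=\Omega_X^{N-q}\otimes L$. Let $\Delta\subset Y$ be the union of
\begin{itemize}
\item the critical values of $\widetilde f$ and of its restrictions to the intersections of components of $D$;
\item the loci where one of the coherent sheaves $\cE$, $(f_*\cV)/\cH$, $R^if_*\cV$ $(i\ge0)$ is not locally free.
\end{itemize}
By the theorems of Remmert and Sard, $\Delta$ is a nowhere dense analytic set. We define $Y^\circ:=Y\setminus\Delta$.

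Over $Y^\circ$, both $\widetilde f$ and $f$ are submersions, and $D$ and $Z$ meet each fiber in a null set. Each point of $\widetilde f^{-1}(Y^\circ)$ has coordinates $(z,t)$ in which $\widetilde f(z,t)=t$ and the weight of $\pi^*h$ is $\sum_ja_j\log|z_j|^2$ plus a smooth function, with constants $a_j\ge0$.

\subsection{Definition and smoothness}

Let $u$ be a section of $\cE$ over an open set with coordinates $t$. We denote by $G_u$ the section of $\cH$ that corresponds to $u\otimes dt$, and we put
\[
U(u):=\omega_f^q\wedge G_u/q!.
\]
Over $Y^\circ$, condition (a) says that $G_u=\sigma_u\wedge dt$ for a unique relative holomorphic $(n-q)$-form $\sigma_u$ with values in $L$. The form $\sigma_u$ does not depend on $t$, and it is $\mathcal O_Y$-linear in $u$.

\begin{definition}
The \emph{Hodge metric} on $\cE|_{Y^\circ}$ is given by
\[
g(u,v)(y):=\frac{c_{n-q}}{q!}\int_{X_y}\omega_f^q\wedge\sigma_u\wedge h\overline{\sigma_v}.
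\]
\end{definition}

Let $f_*$ denote integration along the fibers. By \eqref{eq:star}, the definition can be rewritten as
\begin{equation}\label{eq:g}
g(u,v)\,dV_t=f_*\bigl(c_{N-q}\,U(u)\wedge h\overline{G_v}\bigr)=f_*\bigl(\langle U(u),U(v)\rangle_\omega\,dV_\omega\bigr).
\end{equation}

\begin{remark}\label{rem:same}
In \cite[\S5.1]{Wat26} the Hodge metric is defined by the same integral, starting from the Hodge star of the harmonic representative of \cite{QZ26}. That form satisfies (a) and (b); see \cite[Theorem 2.15]{QZZ26}. By Theorem~\ref{thm:harm} it equals $G_u$ up to a constant of modulus one, so the two metrics agree. In \cite[\S7.3]{Wat26} the construction is applied to $(\widetilde f,\pi^*L,\pi^*h)$ and a relative K\"ahler form on $\widetilde X$. Since we do not assume that $f$ is smooth, the Main Theorem applies to those data as well.
\end{remark}

\begin{proposition}\label{prop:smooth}
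The form $g$ is a smooth Hermitian metric on $\cE|_{Y^\circ}$.
\end{proposition}

\begin{proof}
Locally on $X$, the top-degree form $U(u)\wedge h\overline{G_v}$ is a combination, with smooth coefficients, of forms $\xi\wedge h\overline{\xi'}$ with $\xi,\xi'$ sections of $\cF$. By change of variables, $\pi^*\xi$ and $\pi^*\xi'$ are locally square integrable for $\pi^*h$. In the coordinates $(z,t)$ they are therefore divisible by $\prod_jz_j^{\lfloor a_j\rfloor}$. Hence $\pi^*(U(u)\wedge h\overline{G_v})$ is a smooth form multiplied by
\[
\prod_j|z_j|^{-2(a_j-\lfloor a_j\rfloor)} .
\]
This factor is locally integrable in $z$ and independent of $t$. After a partition of unity on $\widetilde X$, we can differentiate \eqref{eq:g} under the integral sign any number of times. So $g(u,v)$ is finite and smooth.

Let $y\in Y^\circ$. Near $y$ the sheaf $\cV$ is flat over $Y$ and all $R^if_*\cV$ are locally free. By base change \cite[Chapter III, Theorem 3.4]{BS76}, $f_*\cV\otimes\C(y)=H^0(X_y,\cV|_{X_y})$. The fiber $\cH\otimes\C(y)$ injects into this space because $(f_*\cV)/\cH$ is locally free. Thus $u(y)\ne0$ implies $\sigma_u|_{X_y}\not\equiv0$, and then $g(u,u)(y)>0$.
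\end{proof}

\section{Nakano semi-positivity}

\subsection{Smooth Nakano semi-positivity}

Let $B$ be a small ball with $\overline B\subset Y^\circ$, and let $(e_\alpha)$ be a holomorphic frame of $\cE$ near $\overline B$. For a smooth section $v=\sum v^\alpha e_\alpha$ on $B$, put
\[
U(v):=\sum_\alpha v^\alpha\,U(e_\alpha)\in\cL^q(X_B),\qquad v_j:=\dbar_jv:=\partial v/\partial\bar t_j .
\]
For holomorphic $v$, this agrees with the earlier definition of $U(v)$. Since each $U(e_\alpha)$ is $\dbar$-closed,
\begin{equation}\label{eq:dbarU}
\dbar U(v)=\sum_jd\bar t_j\wedge U(v_j).
\end{equation}

Fix $k>0$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, both on $B$ with respect to $ge^{-k|t|^2}$ and $dV_t$, and on $X_B$ with respect to $he^{-k|t|^2}$ and $\omega$. Let $a$ be a smooth section with compact support in $B$. By \eqref{eq:g}, \eqref{eq:star} and \eqref{eq:orth},
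\begin{equation}\label{eq:iso}
(U(v),U(a))=(v,a),\qquad(\dbar w,U(a))=0\quad\text{for all }w\in\cL^{q-1}(X_B).
\end{equation}

Let $\nabla_j$ be the derivative along $\partial/\partial t_j$ for the Chern connection of $ge^{-k|t|^2}$. It is the formal adjoint of $-\dbar_j$. If $\sum\Theta_{j\bar l}\,dt_j\wedge d\bar t_l$ is the curvature of $g$, then $[\nabla_j,\dbar_l]=\Theta_{j\bar l}+k\delta_{jl}$.

\begin{proposition}\label{prop:key}
Let $v$ be a smooth section of $\cE$ with compact support in $B$, and put $a=-\sum_j\nabla_jv_j$. Then $k\sum_j\|v_j\|^2\le\|a\|^2$.
\end{proposition}

\begin{proof}
Put $F=\dbar U(v)$. On $M=X_B\setminus Z$ the curvature of $he^{-k|t|^2}$ is at least $k\beta$. Let $A$ be its curvature operator for $\omega$. For every $(N,q+1)$-form $\theta$, formulas \eqref{eq:dbarU} and \eqref{eq:beta} give, pointwise,
\[
|\langle F,\theta\rangle|^2=\Bigl|\sum_j\langle U(v_j),(d\bar t_j\wedge\cdot)^*\theta\rangle\Bigr|^2\le\frac1k\sum_j|U(v_j)|^2\,\langle A\theta,\theta\rangle .
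\]
The manifold $M$ carries a complete K\"ahler metric by Lemma~\ref{lem:complete}. Hence Theorem~\ref{thm:L2}(1) and \eqref{eq:iso} provide an $(N,q)$-form $W$ with
\[
\dbar W=\dbar U(v),\qquad\|W\|^2\le\frac1k\sum_j\|v_j\|^2 .
\]

The form $U(v)-W$ is a closed element of $\cL^q(X_B)$. Its class is $s\otimes dt$ for some $s\in H^0(B,\cE)$, so Lemma~\ref{lem:Dolb} gives
\[
U(v)-W=U(s)+\dbar w,\qquad w\in\cL^{q-1}(X_B).
\]
Pair this identity with $U(a)$. By \eqref{eq:iso}, the right-hand side contributes $(s,a)=\sum_j(\dbar_js,v_j)=0$. Therefore
\[
\sum_j\|v_j\|^2=(v,a)=(W,U(a))\le\Bigl(\frac1k\sum_j\|v_j\|^2\Bigr)^{1/2}\|a\|.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:Nak}
The Hodge metric $g$ is Nakano semi-positive on $Y^\circ$.
\end{theorem}

\begin{proof}
We localize as in \cite{DNWZ23}. Take $B$ as above, centered at a given point of $Y^\circ$, and let $v$ and $a$ be as in Proposition~\ref{prop:key}. Integrating by parts twice and using $\dbar_lv_j=\dbar_jv_l$, we find
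\[
\|a\|^2=\sum_{j,l}(\nabla_jv_j,\nabla_lv_l)=\sum_{j,l}([\nabla_j,\dbar_l]v_j,v_l)+\sum_{j,l}\|\dbar_lv_j\|^2 .
\]
Since $[\nabla_j,\dbar_l]=\Theta_{j\bar l}+k\delta_{jl}$, Proposition~\ref{prop:key} says that
\[
\int_BQ\,e^{-k|t|^2}dV_t\ge0,\qquad Q:=\sum_{j,l}\Bigl(g(\Theta_{j\bar l}v_j,v_l)+|\dbar_lv_j|_g^2\Bigr).
\]
The function $Q$ is continuous, compactly supported and independent of $k$. Multiplying by $k^m$ and letting $k\to\infty$ gives $Q(0)\ge0$.

Now let $s_1,\dots,s_m$ be holomorphic sections on $B$ with arbitrary values at $0$. Take $v=\chi\sum_j\bar t_js_j$, where $\chi\in C_c^\infty(B)$ equals $1$ near $0$. Then $v_j=s_j$ near $0$, and so $\sum_{j,l}g(\Theta_{j\bar l}s_j,s_l)(0)=Q(0)\ge0$.
\end{proof}

\subsection{Singular Hermitian metrics and their positivity}

We use the notions of \cite{HPS18,DNWZ23,IMW24} in the form adopted in \cite[\S7.2]{Wat26}. A singular Hermitian metric on $\cE$ means one on the vector bundle $\cE|_{Y_\cE}$. It is measurable, it is finite and positive definite almost everywhere, and it may take the value $+\infty$.

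\begin{definition}\label{def:pos}
Let $\gamma$ be a singular Hermitian metric on $\cE$.
\begin{itemize}
\item[(1)] It is \emph{Griffiths semi-positive} if $\log|\xi|^2_{\gamma^*}$ is plurisubharmonic for every local holomorphic section $\xi$ of $\cE^*|_{Y_\cE}$.
\item[(2)] It is \emph{Nakano semi-positive} if the following holds. Let $S\subset Y_\cE$ be a Stein coordinate open set, $\omega_S$ a K\"ahler form on $S$, and $\psi$ a smooth strictly plurisubharmonic function on $S$. Put $A_\psi=[\idd\psi,\Lambda_{\omega_S}]$. Let $1\le p\le m$, and let $F\in L^2_{m,p}(S,\cE;\omega_S,\gamma e^{-\psi})$ be $\dbar$-closed with
\[
I:=\int_S\langle A_\psi^{-1}F,F\rangle_{\gamma,\omega_S}e^{-\psi}dV_{\omega_S}<\infty .
\]
Then $F=\dbar u$ for some $u$ with $\int_S|u|^2_{\gamma,\omega_S}e^{-\psi}dV_{\omega_S}\le I$.
\item[(3)] It has the \emph{minimal extension property} if there is a nowhere dense analytic set $\Sigma\supset Y\setminus Y_\cE$ with the following property. For each holomorphic embedding $\iota:\mathbb B\to Y$ of the unit ball of $\C^m$ with $\iota(0)\notin\Sigma$, and each unit vector $v$ in the fiber at $\iota(0)$, there is $s\in H^0(\mathbb B,\iota^*\cE)$ with $s(0)=v$ and $\int_{\mathbb B}|s|_\gamma^2\,dV\le\operatorname{Vol}(\mathbb B)$.
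\end{itemize}
\end{definition}

\subsection{Positivity of the singular Hodge metric}

It remains to pass across $\Delta$. The first step is the argument of \cite[Lemma 3.4]{Tak24} and \cite[\S7.3]{Wat26}.

\begin{lemma}\label{lem:L2ext}
Let $V\subset Y$ be open and $u\in H^0(V\setminus\Delta,\cE)$. If $|u|_g^2$ is integrable near each point of $V$, then $u$ extends uniquely to a section of $\cE$ on $V$.
\end{lemma}

\begin{proof}
Uniqueness follows from torsion-freeness, so we may work on a small ball $B\Subset V$. By \eqref{eq:star} and \eqref{eq:g},
\[
\int_{X_{B\setminus\Delta}}|G_u|^2_\omega\,dV_\omega=\int_{B\setminus\Delta}|u|_g^2\,dV_t<\infty .
\]
By Lemma~\ref{lem:ext}, $G_u$ extends to a section $G$ of $\Omega_X^{N-q}\otimes\lih$ on $X_B$. The class of $\omega_f^q\wedge G/q!$ extends $u\otimes dt$ to $B$.
\end{proof}

\begin{lemma}\label{lem:lower}
Near each point of $Y_\cE$ we have $g\ge g_0$ outside $\Delta$, for some smooth Hermitian metric $g_0$.
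\end{lemma}

\begin{proof}
Let $B$ be a coordinate ball centered at the point, on which $\cE$ is free. Let $|\cdot|_0$ be the Euclidean norm in a frame. Consider the Hilbert space $\mathcal A$ of sections $s\in H^0(B\setminus\Delta,\cE)$ with $\|s\|^2:=\int_{B\setminus\Delta}|s|_g^2\,dV_t<\infty$. Evaluation at each $y\in\frac12B\setminus\Delta$ is continuous on $\mathcal A$. By Lemma~\ref{lem:L2ext}, each $s\in\mathcal A$ is bounded on $\frac12B\setminus\Delta$ for $|\cdot|_0$. The Banach--Steinhaus theorem therefore gives a constant $C_1$ with
\[
|s(y)|_0\le C_1\|s\|\qquad\text{for all }s\in\mathcal A,\ y\in\tfrac12B\setminus\Delta .
\]

Let $v$ be a vector over such a point $y$. Choose an automorphism of $B$ sending $0$ to $y$; its real Jacobian is at most $3^{m+1}$. Applying Theorems~\ref{thm:Nak} and~\ref{thm:OT} after this change of coordinates, we find $s\in\mathcal A$ with $s(y)=v$ and $\|s\|\le C_2|v|_g$, where $C_2$ depends only on $m$. Hence $|v|_0\le C_1C_2|v|_g$.
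\end{proof}

\begin{proposition}\label{prop:breve}
Every singular Hermitian metric $\breve g$ on $\cE$ that equals $g$ over $Y^\circ$ is Nakano semi-positive and has the minimal extension property.
\end{proposition}

\begin{proof}
Since $\Delta$ has measure zero, all integrals for $\breve g$ equal those for $g$.

Take data as in Definition~\ref{def:pos}(2). By Theorem~\ref{thm:Nak}, the curvature operator of $ge^{-\psi}$ on $(m,p)$-forms is at least $A_\psi$ on $S\setminus\Delta$. Theorem~\ref{thm:L2}(1) then solves $\dbar u=F$ on $S\setminus\Delta$ with the required estimate. By Lemma~\ref{lem:lower}, the coefficients of $u$ and $F$ are in $L^2_{\rm loc}(S)$. So the equation holds on $S$ by Lemma~\ref{lem:ext}.

For the minimal extension property take $\Sigma=\Delta$. Theorem~\ref{thm:OT} gives a section on $\mathbb B\setminus\iota^{-1}(\Delta)$ with the required value and bound, and Lemma~\ref{lem:L2ext} extends it to $\mathbb B$.
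\end{proof}

\begin{proposition}\label{prop:Grif}
The metric $g$ has exactly one Griffiths semi-positive extension to a singular Hermitian metric on $\cE$.
\end{proposition}

\begin{proof}
Let $\xi$ be a local holomorphic section of $\cE^*|_{Y_\cE}$. The function $\log|\xi|^2_{g^*}$ is plurisubharmonic outside $\Delta$ by Theorem~\ref{thm:Nak}, and it is locally bounded above near $\Delta$ by Lemma~\ref{lem:lower}. So it has a unique plurisubharmonic extension $\varphi_\xi$. Any Griffiths semi-positive extension $\widetilde g$ must satisfy
\begin{equation}\label{eq:dual}
|\xi|^2_{\widetilde g^*}=e^{\varphi_\xi}\qquad\text{for all }\xi,
\end{equation}
which proves uniqueness.

For existence, fix local coordinates and a holomorphic frame. Since $e^{\varphi_\xi}$ is plurisubharmonic, its value at $y$ is the limit, as $r\to0$, of the mean of $|\xi|^2_{g^*}$ over the ball $B(y,r)$. Apply this to constant sections $\xi$ and polarize. We see that the means of the matrix of $g^*$ converge to a positive semi-definite Hermitian matrix $\widetilde g^*(y)$. For general $\xi$, the local boundedness of $g^*$ gives $|\xi|^2_{g^*}-|\xi(y)|^2_{g^*}=O(r)$ on $B(y,r)\setminus\Delta$, so \eqref{eq:dual} holds at every point. In particular, $\widetilde g^*$ does not depend on the choices, and its dual $\widetilde g$ is a Griffiths semi-positive extension of $g$.
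\end{proof}

\begin{proof}[Proof of the Main Theorem]
Torsion-freeness is part of Theorem~\ref{thm:harm}. Assertion (1) follows from Proposition~\ref{prop:smooth} and Theorem~\ref{thm:Nak}. Assertions (2) and (3) are Propositions~\ref{prop:breve} and~\ref{prop:Grif}.
\end{proof}

\begin{thebibliography}{DNWZ23}

\bibitem[BS76]{BS76}
C. B\u anic\u a and O. St\u an\u a\c sil\u a, \textit{Algebraic methods in the global theory of complex spaces}, Wiley, 1976.

\bibitem[Ber09]{Ber09}
B. Berndtsson, \textit{Curvature of vector bundles associated to holomorphic fibrations}, Ann. of Math. \textbf{169} (2009), 531--560.

\bibitem[CGP22]{CGP22}
J. Cao, H. Guenancia and M. P\u aun, \textit{Curvature formula for direct images of twisted relative canonical bundles endowed with a singular metric}, Ann. Fac. Sci. Toulouse Math. \textbf{31} (2022), 861--905.

\bibitem[Dem82]{Dem82}
J.-P. Demailly, \textit{Estimations $L^2$ pour l'op\'erateur $\dbar$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{15} (1982), 457--511.

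\bibitem[Dem]{Dem}
J.-P. Demailly, \textit{Complex analytic and differential geometry}, online book.

\bibitem[DNWZ23]{DNWZ23}
F. Deng, J. Ning, Z. Wang and X. Zhou, \textit{Positivity of holomorphic vector bundles in terms of $L^p$-estimates for $\dbar$}, Math. Ann. \textbf{385} (2023), 575--607.

\bibitem[Fuj12]{Fuj12}
O. Fujino, \textit{A transcendental approach to Koll\'ar's injectivity theorem}, Osaka J. Math. \textbf{49} (2012), 833--852.

\bibitem[Fuj78]{Fuj78}
T. Fujita, \textit{On K\"ahler fiber spaces over curves}, J. Math. Soc. Japan \textbf{30} (1978), 779--794.

\bibitem[Gri70]{Gri70}
P. A. Griffiths, \textit{Periods of integrals on algebraic manifolds. III}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{38} (1970), 125--180.

\bibitem[GZ15]{GZ15}
Q. Guan and X. Zhou, \textit{A solution of an $L^2$ extension problem with an optimal estimate and applications}, Ann. of Math. \textbf{181} (2015), 1139--1208.

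\bibitem[HPS18]{HPS18}
C. Hacon, M. Popa and C. Schnell, \textit{Algebraic fiber spaces over abelian varieties: around a recent theorem by Cao and P\u aun}, Contemp. Math. \textbf{712}, Amer. Math. Soc., 2018, 143--195.

\bibitem[IMW24]{IMW24}
T. Inayama, S. Matsumura and Y. Watanabe, \textit{Singular Nakano positivity of direct image sheaves of adjoint bundles}, to appear in Anal. PDE; arXiv:2407.11412.

\bibitem[Kaw81]{Kaw81}
Y. Kawamata, \textit{Characterization of abelian varieties}, Compositio Math. \textbf{43} (1981), 253--276.

\bibitem[Kol86]{Kol86}
J. Koll\'ar, \textit{Higher direct images of dualizing sheaves. I, II}, Ann. of Math. \textbf{123} (1986), 11--42; \textbf{124} (1986), 171--202.

\bibitem[Mat22]{Mat22}
S. Matsumura, \textit{Injectivity theorems with multiplier ideal sheaves for higher direct images under K\"ahler morphisms}, Algebr. Geom. \textbf{9} (2022), 122--158.

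\bibitem[MT08]{MT08}
C. Mourougane and S. Takayama, \textit{Hodge metrics and the curvature of higher direct images}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008), 905--924.

\bibitem[PT18]{PT18}
M. P\u aun and S. Takayama, \textit{Positivity of twisted relative pluricanonical bundles and their direct images}, J. Algebraic Geom. \textbf{27} (2018), 211--272.

\bibitem[Pri71]{Pri71}
D. Prill, \textit{The divisor class groups of some rings of holomorphic functions}, Math. Z. \textbf{121} (1971), 58--80.

\bibitem[QZ26]{QZ26}
C. Qing and X. Zhou, \textit{Structure theorem, injectivity theorem and vanishing theorem for the cohomology groups of pseudo-effective line bundles}, J. Algebraic Geom. \textbf{35} (2026), no.~2.

\bibitem[QZZ26]{QZZ26}
C. Qing, X. Zhou and L. Zhu, \textit{Optimal $L^2$ extension of cohomology classes and positivity of higher direct images}, preprint, arXiv:2612.01993.

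\bibitem[SY23]{SY23}
C. Schnell and R. Yang, \textit{Hodge modules and singular hermitian metrics}, Math. Z. \textbf{303} (2023), Paper No.~28.

\bibitem[Tak24]{Tak24}
S. Takayama, \textit{Singular Griffiths semi-positivity of higher direct images}, Math. Ann. \textbf{388} (2024), 4343--4353.

\bibitem[Tak95]{Tak95}
K. Takegoshi, \textit{Higher direct images of canonical sheaves tensorized with semi-positive vector bundles by proper K\"ahler morphisms}, Math. Ann. \textbf{303} (1995), 389--416.

\bibitem[Wat26]{Wat26}
Y. Watanabe, \textit{Positivity of higher direct images for pseudo-effective line bundles}, preprint, arXiv:2611.40494.

\end{thebibliography}
\end{document}
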